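\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Trd}{Trd}

\title[Twisted forms of $E_8$]{A degree $5$ invariant for twisted forms of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

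\begin{abstract}
We construct a cohomological invariant of degree $5$ for all Lie algebras of type $E_8$ that can be reached from an isotropic one by repeatedly rescaling $\ZZ/2\ZZ$-gradings. This class contains every Tits and every Allison--Faulkner construction, and no condition is imposed on the Rost invariant. For algebras containing $E_6$ we show that the Killing form is the sum of a $3$-fold and a $5$-fold Pfister form modulo $I^6$, which extends the degree $6$ invariant of Petrov and Rigby to them. We also find a member of the class with anisotropic Killing form. All fields contain an algebraically closed field of characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

Markus Rost attached to every Lie algebra $L$ of type $E_8$ a class $r(L)$ in Galois cohomology of degree $3$ \cite{GMS}, and it is a standing question what other cohomological invariants these algebras have \cite[\S9]{Ga16}. The known answers apply to special algebras. Nikita Semenov in \cite{Se} found an invariant of degree $5$ for those whose Rost invariant has odd order. Victor Petrov and Simon Rigby in \cite{PR} found invariants $h_6$ and $h_8$ for the Tits construction and for the Allison--Faulkner construction on a bi-octonion algebra, by showing that the Killing form is close to a Pfister form (see also \cite{Ri}). Skip Garibaldi had earlier computed the Killing form for a construction on four quaternion algebras \cite{Ga09}. In all these cases $30r(L)=0$, whereas in general $r(L)$ has order $60$.

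Our starting point is that the Allison--Faulkner construction takes an isotropic Lie algebra and rescales two commuting $\ZZ/2\ZZ$-gradings. We allow any number of rescalings, with a new grading at each step, as well as descent along extensions of odd degree. On the resulting class $T$ we construct a nonzero invariant $h_5$ of degree $5$, which is an obstruction to isotropy (Theorem~\ref{thm:h5} and Corollary~\ref{cor:nontrivial}). It differs from Semenov's invariant, and our examples on which it is nonzero have $30r(L)\ne0$.

More can be said when $L$ has a subalgebra of type $E_6$. This covers the Tits construction, Garibaldi's construction, and the Allison--Faulkner construction on a Brown algebra, which is not treated in \cite{PR}. Here the Killing form is congruent modulo $I^6$ to $q_3+q_5$, for Pfister forms $q_3$ and $q_5$ with $q_3$ dividing $q_5$ (Theorem~\ref{thm:E6}). So $L$ determines a reduced Albert algebra, and the remainder gives an invariant extending $h_6$. The model for this statement is the theorem of Rost, Jean-Pierre Serre and Jean-Pierre Tignol on trace forms of algebras of degree $4$ \cite{RST}. The class $T$ is larger than all of these constructions together: it contains an algebra whose Killing form is anisotropic (Theorem~\ref{thm:aniso}).

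We do not know of any Lie algebra of type $E_8$ outside $T$, but we have not been able to prove that there is none. Thus we do not obtain an invariant of all $E_8$-torsors. The main tools are the decomposition of orthogonal involutions of degree $12$ due to Anne Qu\'eguiner-Mathieu and Tignol \cite{QT}, from which we compute the Killing form of $E_7$, and Alexander Merkurjev's description of invariants of degree $3$ \cite{Me}.

\section{Preliminaries}

Fix an algebraically closed field $k$ of characteristic $0$. All fields are extensions of $k$, so $2=0$ in the Witt ring $W(K)$, and we write $\pf{a_1,\dots,a_n}=\qf{1,a_1}\otimes\dots\otimes\qf{1,a_n}$. Equations between quadratic forms are read in $W(K)$. We use the isomorphisms $e_n\colon I^n(K)/I^{n+1}(K)\to H^n(K,\ZZ/2\ZZ)$ of \cite{OVV}. The norm of a quaternion algebra $Q$ is $n_Q$, and the Killing form of a Lie algebra $L$ is $\kappa_L$.

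\subsection{Forms attached to representations}\label{sec:reps}
Let $H$ be a reductive group over $k$, not necessarily connected. An orthogonal representation $U$ of $H$ has a nondegenerate invariant quadratic form, unique up to equivariant isometry. Twisting it by a given $H$-torsor over $K$ produces a class $[U]\in W(K)$. This class is additive and multiplicative in $U$, and $[M\oplus M^*]=0$ for every representation $M$. In particular, normalising constants can always be ignored.

\subsection{Extensions of odd degree}\label{sec:odd}
If $F/K$ has odd degree, then $H^n(K,\ZZ/2\ZZ)\to H^n(F,\ZZ/2\ZZ)$ is injective, so congruences modulo $I^n$ can be checked over $F$. By Rost's descent theorem \cite{Ro}, a class that becomes a symbol over $F$ is a symbol over $K$. Recall also that an $n$-fold Pfister form is determined by its invariant $e_n$.

\subsection{Invariants of degree $3$}\label{sec:deg3}
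Let $G$ be an absolutely simple simply connected group over $K$, with Rost invariant $r_G$. An orthogonal representation $(U,q)$ of Dynkin index $2m$ lifts to a homomorphism $G\to\Spin(q)$ of Rost multiplier $m$. Hence for every $G$-torsor $\xi$ we have
\begin{equation}\label{eq:e3}
q_\xi-q\in I^3(K),\qquad e_3(q_\xi-q)=m\,r_G(\xi);
\end{equation}
see \cite[\S31.B]{KMRT}. For the adjoint representation, $m=12$ in type $E_6$ and $m=30$ in type $E_8$. The order of $r_G$ is $6$ for groups of inner type $E_6$ and $12$ for groups of outer type $E_6$ \cite[Part~II, \S16]{GMS}.

Now let $C$ be a semisimple group over $k$. Let $\mathcal Q(C)$ be the group of Weyl invariant integral quadratic forms on its cocharacter lattice, and $\Dec(C)$ the subgroup generated by second Chern classes of representations. By \cite[Theorem~3.9]{Me}, the group of normalised degree $3$ invariants of $C$ with coefficients in $\mathbb Q/\ZZ(2)$ is $\mathcal Q(C)/\Dec(C)$, functorially in $C$. We record an element of $\mathcal Q(C)$ by its coefficients on the simple factors. Up to sign, the second Chern class of a representation is then the list of its Dynkin indices.

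\subsection{Twists}\label{sec:twists}
Let $L=L_0\oplus L_1$ be a $\ZZ/2\ZZ$-graded Lie algebra of type $E_8$ over $K$, and let $t\in K^\times$. The \emph{twist} $L^t$ is obtained by multiplying the bracket $L_1\times L_1\to L_0$ by $t$. If $\kappa_1$ is the restriction of $\kappa_L$ to $L_1$, then
\begin{equation}\label{eq:twist}
\kappa_{L^t}=\kappa_L+\pf{t}\kappa_1.
\end{equation}
Define $T(K)\subset H^1(K,E_8)$, for all fields $K$ at once, to be the smallest subsets such that:
\begin{enumerate}[\rm (i)]
\item every isotropic algebra over $K$ lies in $T(K)$;
\item every twist of a member of $T(K)$ lies in $T(K)$;
\item if $L_F\in T(F)$ for an extension $F/K$ of odd degree, then $L\in T(K)$.
\end{enumerate}
These sets are stable under field extensions $K'/K$, because in (iii) some factor of $F\otimes_KK'$ has odd degree over $K'$. So $T$ is a subfunctor of $H^1(*,E_8)$.

\subsection{Relation to the Allison--Faulkner construction}\label{sec:AF}
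For a central simple structurable algebra $(A,-)$ and $\gamma\in(K^\times)^3$, Bruce Allison and John Faulkner \cite{AF} defined a Lie algebra
\[
K(A,-,\gamma)=\mathcal T_I\oplus A[12]\oplus A[23]\oplus A[31].
\]
The maps $a[ij]\mapsto\sqrt{\gamma_i}\sqrt{\gamma_j}^{\,-1}a[ij]$ show that it arises from $K(A,-,(1,1,1))$ by two twists, with odd parts $A[12]\oplus A[31]$ and $A[12]\oplus A[23]$. Since $\qf{1,1,1}$ is isotropic, the latter algebra is the Tits--Kantor--Koecher algebra of $A$ \cite[Corollary~4.7]{Al}, which is isotropic. Thus every Allison--Faulkner algebra of type $E_8$ lies in $T$.

Let $R(K)$ and $S(K)$ consist of the algebras of type $E_8$ which, over some extension of odd degree,
\begin{enumerate}[\rm (i)]
\item are isomorphic to $K(A,-,\gamma)$ for a bi-octonion algebra $A$, in the case of $R$;
\item have a subalgebra of type $E_6$, in the case of $S$.
\end{enumerate}
The functor $R$ is the one studied in \cite[\S3]{PR}. It is shown there that for $L\in R(K)$ the form $\kappa_L$ is isotropic and lies in $I^6(K)$, and that $h_6(L)=e_6(\kappa_L)$.

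The functor $S$ contains $K(B,-,\gamma)$ for every Brown algebra $B$, since the derivations of $B$ form an algebra of type $E_6$ \cite{Ga01}. It contains the Tits construction, where one takes the centraliser of a long root $A_2$ in $G_2$. It also contains every algebra split by a quadratic extension, such as those of \cite{Ga09}. Indeed, such an algebra has a Cartan subalgebra on whose roots the Galois group acts by $\pm1$, so every root subsystem is defined over $K$.

\section{The Killing form of a twisted algebra}

We first compute the Killing form of an isotropic algebra, working up from orthogonal involutions of degrees $6$ and $12$. For an algebra $(A,\sigma)$ with orthogonal involution, let $\lambda(\sigma)$ be the form $x\mapsto\Trd(x^2)$ on its skew-symmetric elements. In the notation of \S\ref{sec:reps}, this is $[\Lambda^2V]$ for the corresponding $\PGO(V)$-torsor, while $[V\otimes V]$ is the trace form of $A$.

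\begin{lemma}\label{lem:six}
Let $(A_0,\sigma_0)$ be an algebra of degree $6$ with orthogonal involution of discriminant $d_0$. Then $\pf{d_0}(\qf1+\lambda(\sigma_0))$ is a $5$-fold Pfister form.
\end{lemma}

\begin{proof}
Write $A_0=M_3(Q_0)$, with $\sigma_0$ adjoint to a skew-hermitian form $\qf{p_1,p_2,p_3}$ over the quaternion algebra $Q_0$. Put $c_i=p_i^2$ and $\tau_{ij}=\frac12\Trd(p_ip_j)$, so that $d_0=c_1c_2c_3$. Replacing each $p_i$ by $\bar u_ip_iu_i$ for sufficiently general $u_i$, we may assume that all $\tau_{ij}$ are nonzero. Decomposing a skew-symmetric matrix into its entries gives
\[
\lambda(\sigma_0)=\qf{c_1,c_2,c_3}+\sum_{i<j}f_{ij},\qquad f_{ij}(x)=\Trd(xp_j^{-1}\bar xp_i)\quad(x\in Q_0).
\]
The involution adjoint to $f_{ij}$ is a tensor product of two orthogonal involutions on $Q_0$, of discriminants $c_i$ and $c_j$. By Tao's computation of the Clifford algebra of such a product \cite{Ta}, the form $f_{ij}$ has trivial discriminant and Clifford invariant $[Q_0]+(c_i)\cup(c_j)$. It represents $c_j\tau_{ij}$, as we see by taking $x=1$. So it is $\qf{c_j\tau_{ij}}$ times the $2$-fold Pfister form with this invariant.

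Let $P=\pf{c_1,c_2,c_3}$. Each $c_i$ is a slot of $Q_0$, so $(c_i)\cup[Q_0]=0$ and
\[
(d_0)\cup\big([Q_0]+(c_i)\cup(c_j)\big)=e_3(P).
\]
As $c_j$ is a similarity factor of $P$, it follows that $\pf{d_0}f_{ij}=\qf{\tau_{ij}}P$. Also $\pf{d_0}\qf{1,c_1,c_2,c_3}=P$. The form in the statement therefore equals $\qf{1,\tau_{12},\tau_{13},\tau_{23}}P$.

The form $x\mapsto x^2$ on pure quaternions has square determinant, so the Gram determinant of $p_1,p_2,p_3$ is $w^2$ for some $w\in K$. Expanding it, we get
\[
2\tau_{12}\tau_{13}\tau_{23}=w^2-c_1c_2c_3+c_1\tau_{23}^2+c_2\tau_{13}^2+c_3\tau_{12}^2.
\]
Thus $\tau_{12}\tau_{13}\tau_{23}$ is a nonzero value of $P$, hence a similarity factor, and our form is $\pf{\tau_{12},\tau_{13}}P$.
\end{proof}

\begin{lemma}\label{lem:twelve}
Let $(A,\sigma)$ be an algebra of degree $12$ with orthogonal involution of trivial discriminant and trivial Clifford invariant. Suppose that $A$ is Brauer equivalent to a quaternion algebra $Q$. Then $\lambda(\sigma)+n_Q$ is the sum of a $3$-fold and a $6$-fold Pfister form.
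\end{lemma}

\begin{proof}
By \cite[Theorem~1.3]{QT} we have
\begin{equation}\label{eq:QT}
(A,\sigma)\simeq(A_0,\sigma_0)\otimes(H,\rho),\qquad H=(d,d_0),
\end{equation}
where $A_0=M_3(Q_0)$, and $\sigma_0$ and $\rho$ are orthogonal involutions of discriminants $d_0$ and $d$. Let $V_6$ and $V_2$ be the corresponding quadratic spaces over $k$. Then $[\Lambda^2V_2]=\qf d$, $[V_2\otimes V_2]=n_H$ and $[V_6\otimes V_6]=n_{Q_0}$. From
\[
\Lambda^2(V_6\otimes V_2)=(\Lambda^2V_6\otimes S^2V_2)\oplus(S^2V_6\otimes\Lambda^2V_2)
\]
we obtain
\[
\lambda(\sigma)=\lambda(\sigma_0)(n_H+\qf d)+(\lambda(\sigma_0)+n_{Q_0})\qf d=\lambda(\sigma_0)n_H+\qf dn_{Q_0}.
\]
Consequently
\[
\lambda(\sigma)+n_Q=\pf{d,d_0}(\qf1+\lambda(\sigma_0))+\big(n_H+n_Q+\qf dn_{Q_0}\big).
\]
The first summand is a $6$-fold Pfister form by Lemma~\ref{lem:six}.

Since $[Q]=[Q_0]+[H]$, Albert's theorem provides a common slot: $Q_0=(s,u)$, $H=(s,v)$ and $Q=(s,uv)$. Then $n_H+n_Q=\qf vn_{Q_0}$, so the second summand is $\qf d\pf{s,u,dv}$. The factor $\qf d$ can be dropped, because
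\[
\pf d\pf{s,u,dv}=\pf{u,d}n_H=\pf{u,d,d,d_0}=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:E7}
Let $\mathfrak g$ be the Lie algebra of type $E_7$ obtained by twisting by a torsor under the split simply connected group. Then $\kappa_{\mathfrak g}+\qf1$ is congruent modulo $I^6(K)$ to a $3$-fold Pfister form.
\end{proposition}

\begin{proof}
By \S\ref{sec:odd} we are free to make extensions of odd degree. Let $M=(\Spin_{12}\times\SL_2)/\mu_2\subset E_7$ be the centraliser of the central involution of a root subgroup $\SL_2$. An $M$-torsor gives an algebra $(A,\sigma)$ of degree $12$ with trivial discriminant, and a quaternion algebra $Q$. The $56$-dimensional representation restricts to $M$ as $(12\otimes2)\oplus32$. Hence $A$ is Brauer equivalent to $Q$ and one component of the Clifford algebra is split. For the twisted Lie algebra $\mathfrak m$ of $M$, Lemma~\ref{lem:twelve} gives
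\begin{equation}\label{eq:m}
\kappa_{\mathfrak g}|_{\mathfrak m}+\qf1=\lambda(\sigma)+n_Q\equiv\text{a $3$-fold Pfister form}\pmod{I^6}.
\end{equation}

The Weyl group of $M$ has index $63$ in that of $E_7$, so we may assume that our torsor comes from $M$ \cite[Lemma~3.1]{GOY}. By \eqref{eq:QT} and a diagonalisation of $\sigma_0$, the algebra $(A,\sigma)$ is an orthogonal sum of three products of two quaternion algebras with involution. Each has trivial discriminant, so its Lie algebra is a direct sum of two algebras of type $A_1$. Adding the one coming from $Q$, we find in $\mathfrak g$ a subalgebra of maximal rank
\[
\mathfrak s=\mathfrak{sl}_1(Q_1)\oplus\dots\oplus\mathfrak{sl}_1(Q_7).
\]

The decomposition of $E_7$ under $A_1^7$ is described by a Fano plane on $\{1,\dots,7\}$; see \cite{Ma}. We have an orthogonal sum $\mathfrak g=\mathfrak s\oplus\bigoplus_\ell N_\ell$, where $\ell$ runs over the complements of the seven lines. Over an algebraic closure, $N_\ell$ is the tensor product of the standard representations of the four factors in $\ell$. Each $N_\ell$ is defined over $K$, because each factor of $\mathfrak s$ is. The algebra $\End(N_\ell)$ with its adjoint involution is $\bigotimes_{i\in\ell}(Q_i,-)$. By the Pfister Factor Theorem \cite{Be}, the form $\kappa_{\mathfrak g}|_{N_\ell}$ is similar to a $4$-fold Pfister form.

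For $1\le i\le7$, the central involution of $\SL_1(Q_i)$ has fixed subalgebra $\mathfrak m_i=\mathfrak s\oplus\bigoplus_{\ell\not\ni i}N_\ell$, and it gives a reduction of the torsor to $M$. By \eqref{eq:m} there are $3$-fold Pfister forms $\pi_i$ with $\kappa_{\mathfrak g}|_{\mathfrak m_i}+\qf1\equiv\pi_i$ modulo $I^6$. All of them are congruent to $\kappa_{\mathfrak g}|_{\mathfrak s}+\qf1$ modulo $I^4$, so they equal a single form $\pi$. Each $\ell$ omits exactly three indices, and therefore
\[
\kappa_{\mathfrak g}+\qf1=\sum_{i=1}^7\big(\kappa_{\mathfrak g}|_{\mathfrak m_i}+\qf1\big)\equiv7\pi=\pi\pmod{I^6}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:iso}
If $L$ is an isotropic Lie algebra of type $E_8$, then $\kappa_L$ is congruent modulo $I^6(K)$ to a $3$-fold Pfister form.
\end{proposition}

\begin{proof}
In every isotropic Tits index of type $E_8$, vertex $8$ or vertex $1$ is circled \cite{Ti}. So $L$ comes from a torsor under the simply connected group $E_7$ or under $\Spin_{14}$. In the first case the adjoint representation restricts to $\mathfrak e_7\oplus56\oplus56^*\oplus k^3$, and Proposition~\ref{prop:E7} applies.

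In the second case it restricts to $\Lambda^2(14)\oplus k\oplus(14\oplus64)\oplus(14\oplus64)^*$. Hence $\kappa_L=\lambda^2(q)+\qf1$ for a $14$-dimensional form $q\in I^3(K)$. For forms of even dimension put $P(q)=\lambda^2(q)+\frac12\dim q\cdot\qf1$, so that
\[
P(q\perp q')=P(q)+P(q')+qq'.
\]
This function vanishes on hyperbolic planes, so it depends only on the Witt class. It also vanishes on scalar multiples of $3$-fold Pfister forms, whose exterior square is four times the pure part. Such forms generate $I^3(K)$, and we conclude that $\kappa_L=P(q)\in I^6(K)$.
\end{proof}

We now measure the effect of a twist.

\begin{lemma}\label{lem:odd}
Let $L=L_0\oplus L_1$ be any $\ZZ/2\ZZ$-graded Lie algebra of type $E_8$. Then the restriction $\kappa_1$ of $\kappa_L$ to $L_1$ lies in $I^4(K)$.
\end{lemma}

\begin{proof}
We may assume $L_1\ne0$. Then $L$ with its grading comes from a torsor under the centraliser $C$ of an involution in $E_8$. The group $C$ is connected, of type $D_8$ or $E_7+A_1$. We have $\kappa_1=[U]$, where $U$ is a half-spin representation or $56\otimes2$, respectively.

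The homomorphism $C\to\mathrm{SO}(U)$ lifts to $\Spin(U)$ if half the sum of the positive weights of $U$ is a character. This half-sum is the difference $\rho_{E_8}-\rho_C$ of Weyl vectors, so we need $\rho_C$ to lie in the $E_8$ lattice. For $D_8$, the vector $\rho_C=(7,6,\dots,0)$ lies in the root lattice. For $E_7+A_1$, neither component of $\rho_C$ lies in the respective root lattice, so their sum lies in the coset that is adjoined to form $E_8$. Thus the lift exists and $\kappa_1\in I^3(K)$.

Now $e_3([U])$ is the pullback of the Rost invariant of $\Spin(U)$. By \S\ref{sec:deg3}, it is represented in $\mathcal Q(C)/\Dec(C)$ by half the Dynkin index of $U$. For $D_8$, the adjoint representation and $U$ have indices $28$ and $32$, and $16=4(32-28)$. For $E_7+A_1$, the two adjoint representations and $U$ have indices $(36,0)$, $(0,4)$ and $(24,56)$, and
\[
(12,28)=(36,0)+21\,(0,4)-(24,56).
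\]
In both cases the class lies in $\Dec(C)$. Hence $e_3(\kappa_1)=0$.
\end{proof}

\begin{theorem}\label{thm:h5}
For every $L\in T(K)$ there is a unique $3$-fold Pfister form $q_3(L)$ with $\kappa_L\equiv q_3(L)$ modulo $I^5(K)$. The formula
\[
h_5(L)=e_5\big(\kappa_L-q_3(L)\big)
\]
defines a cohomological invariant $h_5\colon T(*)\to H^5(*,\ZZ/2\ZZ)$. It vanishes on isotropic algebras, and for every twist we have
\[
q_3(L^t)=q_3(L),\qquad h_5(L^t)=h_5(L)+(t)\cup e_4(\kappa_1).
\]
\end{theorem}

\begin{proof}
The form $q_3(L)$ is unique because its invariant $e_3$ must be $e_3(\kappa_L)$. In particular it is compatible with field extensions. For existence we check the three conditions in \S\ref{sec:twists}. If $L$ is isotropic, Proposition~\ref{prop:iso} gives $q_3(L)$ and shows that $h_5(L)=0$. By \eqref{eq:twist} and Lemma~\ref{lem:odd}, a twist changes the Killing form by $\pf t\kappa_1\in I^5(K)$. So existence passes to twists, with the stated formulas. It descends along extensions of odd degree by \S\ref{sec:odd}.
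\end{proof}

\begin{theorem}\label{thm:E6}
We have $S\subset T$. For every $L\in S(K)$ there is a unique $5$-fold Pfister form $q_5(L)$ such that
\[
\kappa_L\equiv q_3(L)+q_5(L)\pmod{I^6(K)},
\]
and $q_5(L)$ is a multiple of $q_3(L)$.
\end{theorem}

\begin{proof}
We may make extensions of odd degree. For the last assertion this follows from Springer's theorem, applied to $q_5(L)$ over the function field of $q_3(L)$.

All subalgebras of type $E_6$ in $E_8$ are conjugate over an algebraically closed field \cite{Dy}. Take one spanned by a root subsystem. Its normaliser is $((E_6\times\SL_3)/\mu_3)\rtimes\qf\theta$, where $\theta$ is a Chevalley involution of $E_8$, inverting the maximal torus. So $L$ comes from a torsor under this group. After an extension of odd degree, the torsor lifts to $(E_6\times\SL_3)\rtimes\qf\theta$. Let $c\in K^\times/K^{\times2}$ be its image in $H^1(K,\qf\theta)$.

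The $\SL_3$-component is a hermitian form of rank $3$ and determinant $1$ over the quadratic \'etale algebra defined by $c$, and it can be diagonalised as $\qf{a,b,ab}$. The torsor thus comes from
\[
(E_6\rtimes\qf\theta)\times D,
\]
where $D\simeq(\ZZ/2\ZZ)^2$ is the $2$-torsion of the diagonal torus of $\SL_3$, and its $D$-component is $(a,b)$. Let $L'$ be the algebra obtained by replacing $(a,b)$ with $(1,1)$. It is isotropic, since its automorphism group contains the special unitary group of $\qf{1,1,1}$. The algebra $L$ arises from $L'$ by two twists, so $L\in T(K)$.

As a representation of $E_6\times\SL_3$, the Lie algebra of $E_8$ is
\[
\mathfrak e_6\oplus\mathfrak{sl}_3\oplus(27\otimes3)\oplus(27\otimes3)^*.
\]
The subspace fixed by $D$ is the sum of $\mathfrak e_6$ and the diagonal of $\mathfrak{sl}_3$. The diagonal contributes the hyperbolic plane $\qf{c,c}$ to $\kappa_L$. Each of the other three eigenspaces of $D$ is the representation $U$ of $E_6\rtimes\qf\theta$ induced from $27\oplus k$. Therefore $\kappa_L=[\mathfrak e_6]+\qf{a,b,ab}[U]$ and $\kappa_{L'}=[\mathfrak e_6]+[U]$. Eliminating $[U]$, we find
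\begin{equation}\label{eq:E6}
\kappa_L=\kappa_{L'}+\pf{a,b}\kappa_{L'}+\pf{a,b}[\mathfrak e_6].
\end{equation}

Let $G_c$ be the simply connected group of type $E_6$ obtained by twisting by $c$ through $\theta$. Its Killing form is $36\qf1+42\qf c=0$. The class $[\mathfrak e_6]$ is the twist of this form by a $G_c$-torsor $\xi$. By \eqref{eq:e3} it lies in $I^3(K)$ and has invariant $12r_{G_c}(\xi)=0$. Hence $[\mathfrak e_6]\in I^4(K)$, and the last term of \eqref{eq:E6} lies in $I^6(K)$. Proposition~\ref{prop:iso} gives $\kappa_{L'}\equiv q_3(L')$ modulo $I^6(K)$. The theorem follows, with
\begin{equation}\label{eq:q5}
q_3(L)=q_3(L'),\qquad q_5(L)=\pf{a,b}\,q_3(L').\qedhere
\end{equation}
\end{proof}

Reduced Albert algebras are classified by pairs consisting of a $3$-fold Pfister form and a $5$-fold Pfister multiple of it \cite[Part~I, \S22]{GMS}. So Theorem~\ref{thm:E6} attaches a reduced Albert algebra to every $L\in S(K)$, independently of the choice of a subalgebra of type $E_6$. For $L\in R(K)$ the congruence of Theorem~\ref{thm:E6} holds as well, with $q_3(L)=q_5(L)=0$.

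\begin{corollary}\label{cor:nontrivial}
\begin{enumerate}[\rm (i)]
\item The invariant $h_5$ is nonzero, already on $S$. It vanishes on $R$.
\item The formula $h_6(L)=e_6\big(\kappa_L-q_3(L)-q_5(L)\big)$ defines an invariant of $R\cup S$ which extends the invariant $h_6$ of \cite{PR}.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the nonvanishing needs proof. Over $k(c)$, with $c$ an indeterminate, the group $G_c$ has outer type $E_6$. So over some extension $F$ there is a $G_c$-torsor $\xi$ whose Rost invariant has order $12$. The group $G_c$ embeds with Rost multiplier $1$ in the twist of $E_8$ by $c$ through $\theta$, whose Killing form is $120\qf1+128\qf c=0$. For the algebra $L'$ defined by $\xi$, formula \eqref{eq:e3} gives
\[
e_3(q_3(L'))=e_3(\kappa_{L'})=30r_{G_c}(\xi)\ne0.
\]
Now take $a$ and $b$ to be indeterminates over $F$. By \eqref{eq:q5}, the resulting algebra $L$ over $F(a,b)$ has $h_5(L)=(a)\cup(b)\cup30r_{G_c}(\xi)\ne0$.
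\end{proof}

Since $k$ has no cohomology in positive degrees, $h_5$ is not the product of an invariant of lower degree with a constant class.

\section{Isotropy of twisted algebras}

\begin{corollary}
Let $L\in T(K)$. If $h_5(L)\ne0$, then $L$ is anisotropic. If $L\in S(K)$, then $q_5(L)$ is hyperbolic over every field that makes $L$ isotropic.
\end{corollary}

\begin{proof}
The invariant $h_5$ vanishes on isotropic algebras, and on $S$ it equals $e_5(q_5)$.
\end{proof}

The Killing form of every algebra in $R\cup S$ is isotropic. For $R$ this was recalled in \S\ref{sec:AF}, and for $S$ it follows from the hyperbolic plane in the proof of Theorem~\ref{thm:E6} and Springer's theorem. We finish by showing that further twists can remove all isotropic vectors. As in \cite{CS}, the Killing form is studied through an elementary abelian subgroup.

\subsection{The Dempwolff subgroup}\label{sec:demp}
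Up to conjugacy, $E_8$ has a unique subgroup $J\simeq(\ZZ/2\ZZ)^5$ whose nontrivial elements all have trace $-8$ on the Lie algebra. Its normaliser induces the whole of $\Aut(J)=\GL_5(\mathbb F_2)$ \cite{Gr}.

Let $F_0=k(x_1,x_2,x_3,y_1,y_2,y_3,\gamma_1,\gamma_2)$. Let $C_1$ and $C_2$ be the octonion algebras with norms $\pf{x_1,x_2,x_3}$ and $\pf{y_1,y_2,y_3}$, and put $L=K(C_1\otimes C_2,-,(\gamma_1,\gamma_2,1))$. The group $\Delta=(\ZZ/2\ZZ)^3$ acts on both $C_i$ through their Cayley--Dickson gradings. The group $\Gamma=(\ZZ/2\ZZ)^2$ acts on $L$ with eigenspaces $\mathcal T_I\simeq\Lambda^2C_1\oplus\Lambda^2C_2$ and $A[ij]\simeq C_1\otimes C_2$.

Each $C_i$ is the regular representation of $\Delta$. It follows that every nontrivial character of $\Delta\times\Gamma$ occurs in $L$ with multiplicity $8$, and the trivial one does not occur. So $\Delta\times\Gamma$ is a copy of $J$ in $\Aut(L)$. If a character is nontrivial on $\Gamma$, the Killing form on its eigenspace is diagonal, and its entries are eight monomials in distinct square classes. This form is anisotropic.

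\begin{theorem}\label{thm:aniso}
There are a field $K$ and a Lie algebra in $T(K)$ whose Killing form is anisotropic. In particular $T\ne R\cup S$.
\end{theorem}

\begin{proof}
Take $L$ as in \S\ref{sec:demp}, with the embedding $\iota\colon J\to\Aut(L)$. Let $X$ be the conjugacy class of $\iota$, a smooth geometrically irreducible variety over $F_0$. It has the rational points $\iota\circ g$ for all $g\in\Aut(J)$. Over $F=F_0(X)$, the generic embedding gives a decomposition $L_F=\bigoplus_{\psi\ne1}L_\psi$ indexed by the characters of $J$. It is orthogonal for the Killing form. Let $\kappa_\psi$ be the form on $L_\psi$.

We claim that every $\kappa_\psi$ is anisotropic. It is the generic fibre of a nondegenerate quadratic space on $X$. If it were isotropic, then so would be its fibre at every rational point, as $X$ is smooth. Choose $g$ such that $\psi\circ g^{-1}$ is nontrivial on $\Gamma$. The fibre at $\iota\circ g$ is then anisotropic by \S\ref{sec:demp}, which proves the claim.

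Put $K=F(t_1,\dots,t_5)$, and twist $L_K$ successively by $t_1,\dots,t_5$ along the gradings given by a basis of $J$. The result lies in $T(K)$, and its Killing form is the orthogonal sum of the forms $\qf{t^\psi}\kappa_\psi$, where the $t^\psi$ are the $31$ nontrivial squarefree monomials in the $t_i$. By Springer's theorem on complete discretely valued fields, it is anisotropic over $F((t_1))\cdots((t_5))$, and hence over $K$.
\end{proof}

\end{document}
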